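\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Pop}{\mathrm{Pop}}
\newcommand{\sse}{\subseteq}

\title{Derandomizing Combinatorial Auctions with Restricted Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When complements involve at most $r$ goods at a time, welfare can be
approximated within a factor that depends only on $r$. No deterministic
truthful mechanism is known to come close. Without further assumptions on the
structure of the valuations, the best known ones lose a polynomial factor in
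the number of goods, even when there are no complements at all.

We remove this polynomial loss on all but a narrow band of instances. Fix $r$,
and consider $m$ goods and $n$ bidders whose valuations are hypergraph-$r$
valuations or maxima of such valuations. For
$\alpha=2^{(\log\log(m+n))^{O(1)}}$, we give the following polynomial-time
mechanisms.
\begin{enumerate}
\item A deterministic truthful mechanism that is $\alpha$-approximate whenever
no single bidder values the goods at more than a $1/\alpha$ fraction of the
optimal welfare. It uses one copy of each good and no prior information.
\item The same mechanism is $\alpha$-approximate on every other instance too,
unless the ratio of the fractional optimum to the largest individual value
lies in one fixed interval of length three.
\item Consequently, a universally truthful mechanism that flips a single coin
is $2\alpha$-approximate on all instances.
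\end{enumerate}
\end{abstract}

\newpage

\section{Introduction}

A seller has a set $M$ of $m$ indivisible goods. Each of $n$ bidders has a
private monotone valuation $v_i:2^M\to\mathbb{R}_{\ge0}$ with
$v_i(\emptyset)=0$. The seller wants disjoint bundles $S_1,\ldots,S_n$ of large
{\em welfare} $\sum_i v_i(S_i)$. She must find them in polynomial time, and must
set payments under which no bidder gains by lying. We write $\OPT$ for the
maximum welfare.

Abraham, Babaioff, Dughmi and Roughgarden~\cite{ABDR12} studied this problem
for complements of bounded size. A {\em hypergraph-$r$ valuation} has the form
\begin{equation}\label{eq:def}
h(S)=\sum_{e\sse S,\ 1\le|e|\le r}w_e,\qquad w_e\ge0 .
\end{equation}
A pointwise maximum of such valuations is an {\em MPH-$r$
valuation}~\cite{FFIILS15}. This larger class contains the submodular and XOS
valuations, for which $r=1$. It also contains the multi-minded valuations whose
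bundles have at most $r$ goods.

For hypergraph-$r$ valuations, \cite{ABDR12} gives an $r$-approximation
algorithm and an $O(\log^r m)$-approximate mechanism that is truthful in
expectation. The deterministic mechanisms in that paper need much more: all
complements must be edges of a graph that is known in advance and has special
structure, such as planarity.

This reflects a general difficulty. The best deterministic truthful mechanisms
known have ratio $O(m/\log m)$ for general valuations and $O(\sqrt{m/\log m})$
for complement-free ones~\cite{QW24,Qiu26}. They are {\em maximal-in-range}: they
optimize exactly over a set of allocations fixed in advance. That technique is
known to require a polynomial loss. Two questions arise.
\begin{enumerate}
\item Can a deterministic truthful mechanism achieve a subpolynomial ratio when
the complements are of bounded size but are otherwise arbitrary and private?
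\item How much randomness does such a ratio require?
\end{enumerate}

\subsection{Our Results}

Let $V=\max_i v_i(M)$, and let $F\ge\OPT$ be the value of the configuration
linear program. Fix $r$. The following hold for MPH-$r$ valuations with
$\alpha=2^{(\log\log(m+n))^{O(1)}}=(m+n)^{o(1)}$.
\begin{enumerate}
\item We give a deterministic, truthful, polynomial-time mechanism whose welfare
is at least $\OPT/\alpha$ unless
\[
\theta-1<F/V\le\theta+2 ,
\]
where $\theta$ is a number fixed before the bids are seen
(Theorem~\ref{t:main}).
\item In particular, the mechanism is $\alpha$-approximate whenever
$V\le\OPT/\alpha$. Its welfare is at least $\OPT/\alpha-V$ on every instance
(Corollary~\ref{c:large}).
\item Choosing between two values of $\theta$ with one fair coin gives a
universally truthful $2\alpha$-approximation on all instances. Each further coin
halves the probability of failure, over a range that takes it to $o(1)$
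(Corollary~\ref{c:coin}).
\end{enumerate}
We fall short of a full answer to the first question, because we do not know how
to remove the exceptional interval. Also, $\alpha$ is larger than the ratio
that~\cite{ABDR12} obtains with truthfulness in expectation, and the constant in
its exponent is large.

The mechanism runs a posted-price sale on a small part of the market, which we
call a {\em lot}. Most lots may be worthless, so the bids must be used to choose
one. Truthfulness then forces us to make the choice separately for each bidder,
without her own bid, and these $n$ choices need not agree. We arrange that
disagreement is harmless. Each bidder is given a short list of lots. Any two lots
on any of the lists are equal or disjoint, and one good lot is on all of the
lists.

There are three steps. First, we summarize the bids by an integer vector that
moves by $O(1)$ in $\ell_1$ norm when a bidder is deleted. Second, we extract a
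long menu of disjoint good lots while reading very few coordinates of this
vector. As a result, only a few different menus arise among all the bidders.
Third, we choose from these menus without conflicts, using a technique from
distributed graph coloring.

\subsection{Related Work}

The hypergraph model and its demand oracle are from~\cite{ABDR12}, and the MPH
hierarchy is due to Feige et al.~\cite{FFIILS15}. Feldman, Gravin and
Lucier~\cite{FGL15} gave $O(r)$-approximate posted prices for MPH-$r$ bidders
drawn from a known distribution. Lemma~\ref{l:sale} is a version of their
revenue-plus-utility argument.

Qiu and Weinberg~\cite{QW24} proved the deterministic bounds quoted above,
together with essentially matching lower bounds for maximal-in-range mechanisms.
Daniely, Schapira and Shahaf~\cite{DSS15} proved computational lower bounds.
Bartal, Gonen and Nisan~\cite{BGN03} avoid the maximal-in-range technique when
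there are several copies of each good, and Eliaz and Gonen~\cite{EG26} avoid it
by relaxing truthfulness. Qiu~\cite{Qiu26} proves polynomial lower bounds for
interactive protocols under a stronger, dominant-strategy requirement. For
complement-free bidders, universally truthful mechanisms achieve ratios far
better than our $\alpha$ by sampling bidders at random~\cite{DNS06,AKS21,RS26}.
Serving a dominant bidder by a separate auction for the grand bundle is an idea
from that line of work~\cite{DNS06}.

Several other ideas that we use have earlier sources. Computing a statistic on
which bidders agree without their own bids goes back to consensus
estimates~\cite{GH03,HH11}. Aggarwal et al.~\cite{AFGHIS05} derandomized
digital-goods auctions, also with an additive loss that depends on the largest
value. Rounding so that nearby inputs have few possible outputs is the subject of
list replicability~\cite{DPVV23}. Mirzakhani and Vondr\'ak~\cite{MV15} showed
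that on a lattice such lists can be much shorter than Sperner's lemma suggests,
which motivated our second step. The conflict resolution in
Section~\ref{ss:conflict} adapts the local conflict coloring of Fraigniaud,
Heinrich and Kosowski~\cite{FHK16} and its two-round form due to Maus and
Tonoyan~\cite{MT20}.

\section{Mechanism Design Preliminaries}\label{s:prelim}

A deterministic mechanism maps reported valuations to disjoint bundles and
payments. It is {\em truthful} if, for all reports of the others, a bidder
maximizes her value minus her payment by reporting her true valuation. This holds
if each bidder receives a favorite option from a set of priced bundles that
depends only on the other reports. A {\em universally truthful} mechanism is a
distribution over deterministic truthful ones.

We access an MPH-$r$ valuation $v_i$ by three kinds of queries, each with fixed
tie-breaking.
\begin{itemize}
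\item A {\em value query} returns $v_i(S)$.
\item A {\em demand query} specifies prices $p_j\in[0,\infty]$ and returns a set
$S$ maximizing $v_i(S)-\sum_{j\in S}p_j$.
\item A {\em support query} specifies $S$ and returns a hypergraph-$r$ valuation
$h_{i,S}\le v_i$ with $h_{i,S}(S)=v_i(S)$.
\end{itemize}
Demand queries for an explicit hypergraph valuation take polynomial
time~\cite[Proposition 5.1]{ABDR12}. So if each bid is a hypergraph, or a list of
hypergraphs whose maximum is the valuation, then all three queries take
polynomial time. Our mechanisms are then polynomial-time direct-revelation
mechanisms. For general MPH-$r$ valuations, running times count a query as one
step.

For a set $I$ of bidders, let $f(I)$ be the value of the configuration linear
program
\begin{equation}\label{eq:lp}
\begin{array}{lll}
\max & \sum_{i\in I}\sum_{S\sse M}v_i(S)\,y_{i,S}\\[2pt]
\mbox{subject to:} & \sum_S y_{i,S}\le1 & \mbox{for every $i\in I$,}\\[2pt]
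& \sum_{i\in I}\sum_{S\ni j}y_{i,S}\le1 & \mbox{for every $j\in M$,}\\[2pt]
& y\ge0 .
\end{array}
\end{equation}
An optimal solution with polynomial support can be computed deterministically in
polynomial time from value and demand queries~\cite{BN09}. We fix such an
algorithm, so that the solution depends only on the valuations in $I$. The
function $f$ is monotone and subadditive, and $f(\{i\})=v_i(M)$. Its value on the
set of all bidders is $F$.

We write $v^{-i}$ for the profile $v$ with $v_i$ replaced by the zero valuation,
and $F^{-i},V^{-i}$ for the values of $F,V$ on that profile. Thus
$F-v_i(M)\le F^{-i}\le F$.

\section{Lots and the Groups that Endorse Them}\label{s:lots}

This section shows how a group of bidders can certify, from its own bids alone,
that a lot will produce high welfare.

\subsection{Parameters}

Let $N=m+n$. Number the goods $1,\ldots,m$ and the bidders $m+1,\ldots,N$.
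Logarithms are to base two. Put $\lambda=\lceil\log N\rceil$, $\Delta=r+1$,
$c=32$, $\beta=500$ and $\Phi(q)=(2q+1)^{c+1}$. For an absolute constant $b$,
define the following, in order:
\begin{gather*}
T=\lceil(\log\lambda)^b\rceil,\qquad K=2^{10}\Delta^4T^2\lambda,\qquad
d_1=\lceil\log 8K\rceil,\qquad t_1=\Phi(d_1+2),\\
D=K^{3t_1(r+2)},\qquad d_2=\lceil\log 8D\rceil,\qquad
t=\Phi(\Phi(t_1+d_2+2)),\\
J_1=2^{d_1+1},\qquad J_2=2^{d_2+1},\qquad Z=(J_1+1)^{t_1+1}J_2,\\
L_2=0,\qquad C_2=(J_2+1)\beta,\qquad L_1=C_2D^2,\qquad C_1=L_1+(J_1+1)\beta,\\
k=C_1K+1,\qquad \rho=6\lambda k,\qquad \Gamma=\rho^2K .
\end{gather*}
Here $T$ will be the length of a menu, $D$ a bound on the number of lots, and $k$
the number of groups.

For $N$ large in terms of $r$ and $b$, we have $\log K\le2\log\lambda$. It follows
that $t_1$, $\log D$, $t$, $\log Z$ and $\log\Gamma$ are at most
$(\log\lambda)^{b_0}$, where the constant $b_0$ does not depend on $b$. We take
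$b=4b_0+1$. Then, for all $N\ge N_0(r)$,
\begin{equation}\label{eq:T}
T\ge\Delta^2(12t)^4\qquad\mbox{and}\qquad T\ge\log Z+4 .
\end{equation}
We assume $N\ge N_0(r)$ from now on. For smaller $N$, a second-price auction for
$M$ is a constant-factor approximation.

A profile is {\em large} if $0<V\le F/\Gamma$.

\subsection{Groups}

Arrange the bidders as the leaves of a fixed binary tree of height at most
$\lambda$, and identify each node with the set of bidders below it. A {\em group}
is a pair $G=(\tau,I)$ in which the {\em scale} $\tau$ is an integer power of
$\rho$, the node $I$ has $f(I)\ge\tau$, and each child $I'$ of $I$ has
$f(I')<\tau$. Groups of the same scale are disjoint. Order the groups by
decreasing scale, and from left to right within a scale. The first $k$ groups
form the {\em panel}.

\begin{lemma}\label{l:panel}
Let $v$ be large. Its panel has $k$ groups and at most two scales. Each group
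$(\tau,I)$ in it satisfies $\tau\ge F/\rho^2\ge KV$ and $\tau\le f(I)<2\tau$. For
every bidder $i$, the panels of $v$ and $v^{-i}$ share at least $k-2$ groups that
do not contain $i$.
\end{lemma}
\begin{proof}
Suppose that $V<\tau\le F$ and that there are $s$ groups of scale $\tau$. None of
them is a leaf, so each has $f(I)<2\tau$ by subadditivity. They have at most
$s\lambda$ proper ancestors, and each such ancestor has at most one child with
$f<\tau$. These children and the $s$ groups cover all bidders. Hence
$F\le2\tau s+\tau s\lambda\le3\lambda\tau s$.

Let $\tau_1$ be the largest power of $\rho$ that is at most $F$, and let
$\tau_2=\tau_1/\rho$. Then $\tau_2\ge F/\rho^2\ge KV$. Both $F$ and $F^{-i}$ lie in
$[\tau_1/2,\rho\tau_1)$. So neither profile has a group of scale above $\tau_1$,
and each has at least $\rho/(6\lambda)=k$ groups of scale $\tau_2$. Both panels
therefore use only these two scales.

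The groups that do not contain $i$ are the same in the two profiles. Each profile
has at most one group per scale that contains $i$. So both panels include the
first $k-2$ groups that do not contain $i$.
\end{proof}

Fix a group $G=(\tau,I)$ in the panel of a large profile, and let $y$ be the
solution of~\eqref{eq:lp} for $I$. A {\em term} is a pair $(i,e)$ with $i\in I$,
$e\sse M$ and $1\le|e|\le r$. Its {\em points} are the integers in $\{i\}\cup e$.
Its {\em mass} is $\sum_{S\supseteq e}y_{i,S}\,w^{i,S}_e$, where $w^{i,S}$ are the
weights of $h_{i,S}$. The total mass of the terms is $f(I)$.

The {\em degree} $\deg_G(x)$ is the mass of the terms that have $x$ as a point.
The constraints of~\eqref{eq:lp} give
\begin{equation}\label{eq:deg}
\deg_G(x)\le V\ \mbox{ for every bidder or good $x$},\qquad
\sum_x\deg_G(x)\le2\Delta\tau .
\end{equation}
The {\em label} $\ell_G(j)$ of a good $j$ is the least integer power of two that
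is at least $\max\{\deg_G(j),\tau/m\}$. Labels lie in $[\tau/m,4\tau)$, a range
that contains at most $\lambda+3$ powers of two. Also
\begin{equation}\label{eq:labels}
\sum_{j\in M}\ell_G(j)\le2(2r\tau+\tau)\le6r\tau .
\end{equation}

Let $\mathcal{P}$ be the set of the first $K$ primes. Each is at most $K^2$. A
prime $p\in\mathcal{P}$ {\em spreads} $G$ if
\begin{enumerate}
\item[(a)] the terms with two points congruent modulo $p$ have mass at most
$\tau/4$, and
\item[(b)] every residue class modulo $p$ has total degree at most
$\tau/(4\Delta T)$.
\end{enumerate}

\begin{lemma}\label{l:spread}
Every group in the panel of a large profile is spread by some prime in
$\mathcal{P}$.
\end{lemma}
\begin{proof}
Choose $p\in\mathcal{P}$ uniformly at random. Two distinct integers in
$\{1,\ldots,N\}$ are congruent with probability at most $\lambda/K$. The mass in
(a) therefore has expectation at most $\Delta^2\lambda\tau/K\le\tau/1024$, so (a)
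fails with probability at most $1/256$.

By~\eqref{eq:deg} and $V\le\tau/K$, the sum of the squared degrees of the residue
classes has expectation at most
\[
2\Delta\tau V+(2\Delta\tau)^2\frac{\lambda}{K}\le\frac{6\Delta^2\lambda\tau^2}{K}
=\frac{3}{32}\Big(\frac{\tau}{4\Delta T}\Big)^2 .
\]
So (b) fails with probability at most $3/32$.
\end{proof}

\subsection{Lots}

\begin{definition}
A {\em lot} $B$ consists of a modulus $Q$ that is a product of at most $t_1$
distinct primes of $\mathcal{P}$, distinct residues $a_0,\ldots,a_s$ modulo $Q$
with $1\le s\le r$, and integer powers of two $\ell_1,\ldots,\ell_s$. Its bidders
are those congruent to $a_0$. Its goods are those congruent to some $a_u$ with
$u\ge1$, and such a good $j$ has label $\ell_B(j)=\ell_u$. Two lots {\em meet} if a
residue class of one intersects a residue class of the other. Otherwise they are
{\em disjoint}.
\end{definition}

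Disjoint lots share no bidder and no good. Put $\delta=1/(2D)$ and
$\eta=\delta/(12r)$. In the {\em sale} of $B$, the bidders of $B$ arrive in
increasing order. Each buys the set that she demands among the remaining goods of
$B$, at prices $\eta\,\ell_B(j)$.

A term $(i,e)$ of $G=(\tau,I)$ {\em fits} $B$ if $i$ is a bidder of $B$ and every
$j\in e$ is a good of $B$ with $\ell_B(j)=\ell_G(j)$. The group {\em endorses} $B$
if all labels of $B$ lie in $[\tau/m,4\tau)$ and the terms that fit $B$ have mass
at least $\delta\tau$. Both endorsement and spreading depend only on $G$ and the
valuations in $I$.

There are at most $K^{2t_1}$ moduli. For a panel with two scales, each of the
$r+1$ entries of a lot (a residue with its label, or nothing) has at most
$K^{2t_1}(2\lambda+6)+1\le K^{3t_1}$ possibilities. So at most $D$ lots have all
their labels in the ranges used by the panel.

\begin{lemma}\label{l:sale}
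If a group $(\tau,I)$ in the panel of a large profile endorses $B$, then the sale
of $B$ on that profile has welfare at least $\delta^2\tau/(24r)$.
\end{lemma}
\begin{proof}
Let $G=(\tau,I)$, let $U$ be the set of goods sold, and let $R$ be the revenue. If
a fitting term contains $j$, then $\deg_G(j)\le\ell_B(j)$. So the fitting terms
that intersect $U$ have mass at most $\sum_{j\in U}\ell_B(j)=R/\eta$.

For $S\sse M$, let $S'$ consist of the goods $j\in S\setminus U$ that belong to $B$
and have $\ell_B(j)=\ell_G(j)$. A bidder $i\in I$ of the lot could have bought $S'$,
or nothing. Her utility is therefore at least
\[
\sum_S y_{i,S}\Big(h_{i,S}(S')-\eta\sum_{j\in S'}\ell_G(j)\Big).
\]
Sum over these bidders. The positive part is at least the mass of the fitting
terms that avoid $U$. By~\eqref{eq:lp} and~\eqref{eq:labels}, the negative part is
at most $6r\eta\tau=\delta\tau/2$. All other bidders have nonnegative utility, so
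the total utility $u$ satisfies $u\ge\delta\tau/2-R/\eta$. The welfare is
$R+u\ge R+\eta u\ge\eta\delta\tau/2$.
\end{proof}

\section{Selecting Lots Consistently}\label{s:select}

In this section we prove the following proposition, on which the mechanism rests.

\begin{proposition}\label{p:lists}
A deterministic polynomial-time algorithm maps each large profile $v$ to a set
$\mathcal{L}(v)$ of pairwise disjoint lots, with the following properties. Let $v$
be large, and let $i,i'$ range over the bidders whose deletion leaves a large
profile.
\begin{enumerate}
\item Every lot in $\mathcal{L}(v^{-i})$ is equal to or disjoint from every lot in
$\mathcal{L}(v^{-i'})$.
\item Some lot that is endorsed by a group in the panel of $v$ belongs to every
$\mathcal{L}(v^{-i})$.
\end{enumerate}
\end{proposition}

\subsection{A Summary of the Bids with Low Sensitivity}

A single bidder can change the opinion of her group about every lot. To limit her
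influence, we give each group only one vote.

Suppose that each group finds some elements of an ordered set acceptable. In the
{\em seating process} with capacity $C$, the groups arrive in order. Each sits at
the first acceptable element that has fewer than $C$ occupants, if there is one.
The {\em load} of an element is its final number of occupants. An element of load
$C$ is {\em full}. The following properties of this serial dictatorship are
standard.

\begin{lemma}\label{l:seat}
Adding or removing one group changes the load vector by at most one in $\ell_1$
norm. If at most $D'$ elements are acceptable to any of the groups, then every
element acceptable to more than $CD'$ groups is full.
\end{lemma}
\begin{proof}
Compare the runs with and without the extra group. We claim that the loads of the
first run always equal those of the second plus at most one unit vector. Suppose
that the extra unit is at $x$. The next group acts differently in the two runs only
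if it sits at $x$ in the second run and finds $x$ full in the first. In that case
the extra unit moves to its next choice, or disappears.

For the second statement, if an element is not full, then every group that accepts
it is seated. There are at most $CD'$ seats.
\end{proof}

We run two seating processes on the panel. In the first, the capacity is $C_1$ and
a group accepts the primes that spread it. In the second, the capacity is $C_2$ and
a group accepts the lots that it endorses. Primes are ordered by size, and lots in
a fixed lexicographic order. Let $z^1(v)$ and $z^2(v)$ be the load vectors. For
$s\in\{1,2\}$ and $0\le j\le J_s$, put
\[
g^s_j(v)=\sum_x\min\big\{\beta,\ \max\{0,\ z^s_x(v)-L_s-j\beta\}\big\}.
\]
The integer vector $g(v)$ of all these numbers is the {\em summary} of $v$.
Distances between vectors are always in $\ell_1$ norm. A unit change in one load
changes the summary by at most one. The panel of $v^{-i}$ is obtained from that of
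$v$ by removing at most two groups and adding at most two. So for large $v$,
\begin{equation}\label{eq:close}
\|z^s(v)-z^s(v^{-i})\|_1\le4\quad(s=1,2),\qquad \|g(v)-g(v^{-i})\|_1\le8 .
\end{equation}

Next we look for a threshold that is far from every load. Let $g$ be any integer
vector indexed like a summary. Start with the interval $[0,J_s]$ and halve it $d_s$
times. Each time keep the half $[a,a']$ with the smaller {\em drop}
$g^s_a-g^s_{a'}$, breaking ties to the left. The final interval has the form
$[j-1,j+1]$, and we set $j_s(g)=j$. This search reads at most $d_s+2$ coordinates
of $g$. Define the sets of {\em popular} elements by
\[
\Pop^s_j(v)=\{x:\ z^s_x(v)>L_s+(j+\tfrac12)\beta\}.
\]
For $j<J_s$, this set contains every full element.

\begin{lemma}\label{l:gap}
Let $v$ be large, let $\|g-g(v)\|_1\le112$, and let $j=j_s(g)$. Then
$\Pop^s_j(v^{-i})=\Pop^s_j(v)$ for every bidder $i$.
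\end{lemma}
\begin{proof}
At most $D'$ elements have positive load, where $D'=K$ for $s=1$ and $D'=D$ for
$s=2$. The initial drop of $g$ is thus at most $\beta D'+112\le2\beta D'$. Each step
keeps at most half of the drop, and $2^{d_s}\ge8D'$. So the final drop of $g$ is at
most $\beta/4$, and
\[
g^s_{j-1}(v)-g^s_{j+1}(v)\le\beta/4+112<\beta .
\]
Every element contributes a nonnegative amount to the left side. An element with
load in $[L_s+j\beta,L_s+(j+1)\beta]$ would contribute $\beta$, so there is no such
element. Every load is therefore more than $\beta/2$ away from the threshold, and
by~\eqref{eq:close} none crosses it.
\end{proof}

The search reads few coordinates, and this limits the number of answers that it
can give on nearby vectors. We use this observation several times.

\begin{lemma}\label{l:query}
Suppose that a deterministic procedure reads at most $q$ coordinates, adaptively,
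of any integer vector within distance $c$ of $g$. Then it has at most $\Phi(q)$
different runs on these vectors. All of these runs can be simulated by reading at
most $\Phi(q)$ coordinates of $g$.
\end{lemma}
\begin{proof}
We may assume that no coordinate is read twice. A run is determined by the sequence
of differences between the values read and the corresponding coordinates of $g$.
After padding with zeros, this is a vector in $\mathbb{Z}^q$ of norm at most $c$.
There are at most $(2q+1)^c$ such vectors. Conversely, each of them describes the
run on an input within distance $c$ of $g$, namely the input that agrees with $g$ on
all unread coordinates. Simulating one run takes at most $q$ reads.
\end{proof}

\subsection{Menus}

Fix a large profile $v$, and write $\Pop^s_j$ for $\Pop^s_j(v)$. Until the proof of
Proposition~\ref{p:lists}, these sets are fixed data and only the vector $g$ varies.

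Every group accepts some prime by Lemma~\ref{l:spread}, and $k>C_1K$. So some prime
is full. For $j<J_1$, let $p_j$ be the least prime in $\Pop^1_j$. The {\em name} of
$g$ is
\[
\sigma(g)=\big(j_1(g),\ \Lambda(g),\ j_2(g)\big),\qquad\mbox{where }
\Lambda(g)=\{j_1(g'):\|g'-g\|_1\le c\}.
\]
By Lemma~\ref{l:query}, $|\Lambda(g)|\le t_1$, and the name is computed by reading at
most $t_1+d_2+2$ coordinates. There are at most $Z$ possible names.

For a name $\sigma=(j_1,\Lambda,j_2)$, let $p_\sigma=p_{j_1}$, and let $Q_\sigma$ be
the product of the distinct primes $p_j$ with $j\in\Lambda$. Then $p_\sigma$ divides
$Q_\sigma$. So each residue of a lot with modulus $Q_\sigma$ determines a residue
modulo $p_\sigma$, which we say that the lot {\em uses}.

The {\em menu} of $\sigma$ is built greedily. Repeat the following $T$ times: append
the first lot in $\Pop^2_{j_2}$ that has modulus $Q_\sigma$ and uses no residue modulo
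$p_\sigma$ that was used before.

\begin{lemma}\label{l:menu}
The construction yields $T$ pairwise disjoint lots, each endorsed by a group in the
panel of $v$. If $\|g-g'\|_1\le c$, then every lot in the menu of $\sigma(g')$ meets at
most $\Delta$ lots in the menu of $\sigma(g)$.
\end{lemma}
\begin{proof}
Since $p_\sigma$ is popular, it spreads more than $L_1=C_2D^2$ groups. At any step of
the construction, at most $\Delta T$ residues have been used. Consider one of these
groups, of scale $\tau$. By (a) and (b), it has mass at least $\tau/2$ on terms whose
points have distinct and unused residues modulo $p_\sigma$. Each such term fits the lot
formed by its own labels and its own residues modulo $Q_\sigma$. There are at most $D$
such lots, so the group endorses one of them.

Hence some lot with modulus $Q_\sigma$ and only unused residues is endorsed by more than
$C_2D$ groups. By Lemma~\ref{l:seat} it is full, and so it is popular. The construction
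therefore continues. The chosen lots are disjoint because they use different residues
modulo $p_\sigma$. Each is endorsed because its load is positive.

For the last statement, $j_1(g)\in\Lambda(g')$, so $p_{\sigma(g)}$ divides
$Q_{\sigma(g')}$. A lot in the menu of $\sigma(g')$ therefore lies within at most $\Delta$
residue classes modulo $p_{\sigma(g)}$. Each of these classes is used by at most one lot
in the menu of $\sigma(g)$.
\end{proof}

\subsection{Resolving Conflicts between Menus}\label{ss:conflict}

We now choose one lot from each menu so that nearby vectors make compatible choices.
Following~\cite{FHK16,MT20}, we first choose a short sublist of the menu from a table
that is fixed in advance, and then choose a lot from the sublist.

A {\em word} is a sequence of $12t$ letters from $[T]=\{1,\ldots,T\}$, and a {\em row} is
a sequence of $T^2$ words. A {\em conflict pattern} $E$ assigns to each letter $x'$ a set
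$E(x')\sse[T]$ of size at most $\Delta$. Under $E$, a word $W'$ {\em blocks} a position of
a word $W$ if the letter in that position lies in $E(x')$ for some letter $x'$ of $W'$. A
row {\em spoils} $W$ if one of its words blocks at least $12$ positions of $W$.

\begin{lemma}\label{l:table}
In time $2^{T^{O(1)}}$ one can deterministically construct a table of $Z$ rows such that,
under every conflict pattern, each row spoils fewer than $T^2/t$ words of each other row.
\end{lemma}
\begin{proof}
Fix a row and a pattern. The probability that a given word of the row blocks at least $12$
positions of a uniformly random word is at most
\[
(12t)^{12}\Big(\frac{12t\Delta}{T}\Big)^{12}\le T^{-6},
\]
by~\eqref{eq:T}. So the row spoils a random word with probability at most $T^{-4}$. Let
$s=\lceil T^2/t\rceil$. The row spoils at least $s$ words of a uniformly random row with
probability at most $T^{2s}T^{-4s}\le T^{-2T^2/t}$.

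There are at most $T^{2\Delta T}$ patterns, and~\eqref{eq:T} gives $2T^2/t-2\Delta T\ge T$.
Say that two rows {\em clash} if, under some pattern, one spoils at least $T^2/t$ words of
the other. Two independent random rows then clash with probability at most $2^{1-T}$.

By Markov's inequality, at least half of all rows clash with at most a $2^{2-T}$ fraction of
all rows. Choose rows of this kind one at a time, each not clashing with those chosen
before. Fewer than $Z$ choices exclude at most a $Z2^{2-T}\le1/4$ fraction of all rows, so
we can make $Z$ choices. The number of rows, the number of patterns and $Z$ are all at most
$2^{T^{O(1)}}$, so exhaustive search runs in the stated time.
\end{proof}

The table depends only on $N$ and $r$, and $2^{T^{O(1)}}=N^{o(1)}$. Assign a different row
of the table to each possible name, and regard the letters in the row of $\sigma$ as
positions in the menu of $\sigma$.

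A {\em rival} of $g$ is a name $\sigma(g')\ne\sigma(g)$ with $\|g'-g\|_1\le c$. For a rival,
let $E(x')$ index the lots in the menu of $\sigma(g)$ that meet lot $x'$ of the rival's menu.
By Lemma~\ref{l:menu}, this is a conflict pattern. We make two choices.
\begin{enumerate}
\item Let $W(g)$ be the first word in the row of $\sigma(g)$ that is not spoiled by the row
of any rival, under that rival's pattern.
\item Let $B(g)$ be the first lot listed in $W(g)$ that meets no lot listed in $W(g')$, for
any $g'$ with $\|g'-g\|_1\le c$ and $\sigma(g')\ne\sigma(g)$.
\end{enumerate}

\begin{lemma}\label{l:choice}
Both choices exist. If $\|g-g'\|_1\le c$, then $B(g)$ and $B(g')$ are equal or disjoint.
\end{lemma}
\begin{proof}
Let $q=\Phi(t_1+d_2+2)$, so that $t=\Phi(q)\ge q$. By Lemma~\ref{l:query}, $g$ has at most $q$
rivals. Each spoils fewer than $T^2/t$ of the $T^2$ words in the row of $\sigma(g)$. So $W(g)$
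exists.

The pair $(\sigma(g),W(g))$ is determined by $\sigma(g)$ and the set of its rivals. It can
therefore be computed by reading at most $q$ coordinates of $g$. By Lemma~\ref{l:query} again,
at most $t$ different pairs $(\sigma(g'),W(g'))$ occur within distance $c$ of $g$. Each pair
with $\sigma(g')\ne\sigma(g)$ blocks at most $11$ of the $12t$ positions of $W(g)$. So $B(g)$
exists.

If $\sigma(g)=\sigma(g')$, then $B(g)$ and $B(g')$ come from the same menu and are equal or
disjoint. Otherwise $B(g)$ is disjoint from every lot listed in $W(g')$, and $B(g')$ is one of
those lots.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lists}]
Write $B_v(g)$ for the lot chosen above when the popular sets are those of $v$. Define
\[
\mathcal{L}(v)=\{B_v(g):\ \|g-g(v)\|_1\le8\}.
\]
By Lemma~\ref{l:choice}, distinct lots in $\mathcal{L}(v)$ are disjoint. To compute the list, we
solve $O(n)$ linear programs and make polynomially many support queries. The numbers of groups,
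primes, lots and summary coordinates are all $N^{o(1)}$. So is the number of integer vectors
within any constant distance of $g(v)$. The running time is therefore polynomial.

Now let $v$ and $v^{-i}$ be large, and let $\|g-g(v^{-i})\|_1\le8$. By~\eqref{eq:close}, $g$ is
within distance $16$ of $g(v)$. The choice of a lot at $g$ involves words within distance $c$ of
$g$, names within distance $2c$, and searches within distance $3c$. So it uses only popular sets
with indices $j_s(g')$, where $\|g'-g(v)\|_1\le16+3c=112$. By Lemma~\ref{l:gap}, these sets are
the same for $v$ and $v^{-i}$. Hence $B_{v^{-i}}(g)=B_v(g)$.

All the lots in all the lists $\mathcal{L}(v^{-i})$ thus have the form $B_v(g)$ with $g$ within
distance $16$ of $g(v)$. Any two such vectors are within distance $32=c$ of each other, so
Lemma~\ref{l:choice} gives the first property. By~\eqref{eq:close}, the lot $B_v(g(v))$ is on every
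list, and by Lemma~\ref{l:menu} it is endorsed by a group in the panel of $v$. This gives the
second property.
\end{proof}

\section{A Deterministic Truthful Mechanism}\label{s:mech}

Put $\alpha=\max\{96rD^2\rho^2,\ 4\Gamma^2\}$. By Section~\ref{s:lots},
$\alpha=2^{(\log\log N)^{O(1)}}$.

\begin{theorem}\label{t:main}
Fix $r$, and let $\theta$ be an integer with $\Gamma\le\theta\le2\Gamma$. For bidders with
MPH-$r$ valuations, the mechanism of Figure~\ref{f:mech} is deterministic, truthful and
individually rational. It charges nonnegative payments and runs in polynomial time. Its welfare is
at least $F/\alpha\ge\OPT/\alpha$ unless $(\theta-1)V<F\le(\theta+2)V$.
\end{theorem}

\begin{figure}[ht]
\hrule\medskip
\textbf{Parameter}: an integer $\theta\in[\Gamma,2\Gamma]$.\\
\textbf{Input}: a profile $v$ of reported MPH-$r$ valuations.\\
For each bidder $i$:
\begin{enumerate}
\item Offer her the grand bundle $M$ at price $P_i=\max\{V^{-i},\,F^{-i}/\theta\}$.
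\item Call her {\em active} if $F^{-i}>(\theta+1)V^{-i}$. If she is active and is a bidder of a lot
$B\in\mathcal{L}(v^{-i})$, simulate the sale of $B$ on the reports of all earlier bidders of $B$.
Offer her the remaining goods of $B$ at their sale prices, and let $S_i$ be the set that she
demands. In all other cases let $S_i=\emptyset$.
\item Give her $M$ or $S_i$, whichever yields the higher reported utility, and charge the offered
price. In case of a tie, give her $M$ if and only if she is the lowest-numbered bidder with
$v_i(M)=V$.
\end{enumerate}
\caption{\textsf{The deterministic mechanism for MPH-$r$ valuations.}\label{f:mech}}
\medskip\hrule
\end{figure}

\begin{proof}
If $i$ is active then $v^{-i}$ is large. So $\mathcal{L}(v^{-i})$ is defined, and $i$ is a bidder of
at most one of its lots. The mechanism is therefore well defined, and it runs in polynomial time by
Proposition~\ref{p:lists}.

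{\em Truthfulness.} The offers to $i$ depend only on the other reports. They include the empty
bundle at price zero, all prices are nonnegative, and she receives an offer of maximum reported
utility. This gives truthfulness and individual rationality.

{\em Feasibility.} A bidder who strictly prefers $M$ has $v_i(M)>V^{-i}$. So only the lowest-numbered
bidder with $v_i(M)=V$ can receive $M$. If she does, then $F^{-i}\le\theta V$, and hence
$F\le(\theta+1)V$. Every other bidder $i'$ has $V^{-i'}=V$, so she is inactive and receives nothing.

Suppose that nobody receives $M$. If at most one bidder is active, there is no conflict. If two
bidders $i\ne i'$ are active, then $V=\max\{V^{-i},V^{-i'}\}\le F/\Gamma$, so $v$ is large. By
Proposition~\ref{p:lists}, the lots offered to any two active bidders are equal or disjoint. Bundles
from disjoint lots are disjoint. Bundles from the same lot are purchases in one and the same
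simulated sale, so they are disjoint as well.

{\em Welfare.} We may assume $V>0$. Suppose first that $F>(\theta+2)V$. Then $v$ is large, and
$F^{-i}>(\theta+1)V$ for every $i$. So every bidder is active and nobody can afford $M$. Let $B$ be the
endorsed lot that lies on every list. Each bidder of $B$ receives exactly what she buys in the sale of
$B$. By Lemmas~\ref{l:panel} and~\ref{l:sale}, the welfare is at least
\[
\frac{\delta^2}{24r}\cdot\frac{F}{\rho^2}=\frac{F}{96rD^2\rho^2}\ge\frac F\alpha .
\]

Suppose next that $F\le(\theta-1)V$. Let $i$ be the lowest-numbered bidder with $v_i(M)=V$. Then
$P_i\le V$. If she is inactive, she receives $M$ and the welfare is $V$. If she is active, then
$P_i=F^{-i}/\theta\le(1-1/\theta)V$. Her utility, and hence her value for the bundle that she receives,
is then at least $V/\theta$. In both cases the welfare is at least $V/\theta\ge F/\theta^2\ge F/\alpha$.
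\end{proof}

\begin{corollary}\label{c:large}
With $\theta=\Gamma$, the mechanism is $\alpha$-approximate whenever $V\le\OPT/\alpha$. Its welfare is at
least $\OPT/\alpha-V$ on every profile.
\end{corollary}
\begin{proof}
On an exceptional profile, $\OPT\le F\le(\Gamma+2)V<\alpha V$.
\end{proof}

\begin{corollary}\label{c:coin}
For every integer $s\ge1$ with $2^s\le\Gamma/3$, there is a universally truthful polynomial-time mechanism
that uses $s$ random bits and, on every MPH-$r$ profile, has welfare at least $\OPT/\alpha$ with
probability at least $1-2^{-s}$. In particular, one random bit gives a $2\alpha$-approximation in
expectation.
\end{corollary}
\begin{proof}
Choose $\theta$ uniformly from $\{\Gamma,\Gamma+3,\ldots,\Gamma+3(2^s-1)\}$. The intervals
$(\theta-1,\theta+2]$ are disjoint, so a profile is exceptional for at most one choice.
\end{proof}

\begin{remark}
The exceptional interval comes from the switch between selling $M$ and selling a lot. Near the switch, the
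other reports do not determine whether the top bidder can afford $M$. A bidder must then be refused her
lot, even though $M$ may go unsold. Whether some deterministic truthful polynomial-time mechanism achieves
a subpolynomial ratio on all hypergraph-$r$ profiles remains open, as does the question of a deterministic
ratio that depends only on $r$.
\end{remark}

\end{document}
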